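\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wf}{\mathrm{WF}_{\mathrm a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title{Analytic Fourier Integral Operators and the Bolker Condition:\\ a Proof by Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

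\begin{abstract}
\noindent
We give a short proof of Busch's theorem that the analytic wavefront set of a
distribution can be recovered from that of its image under an elliptic analytic
Fourier integral operator (FIO) satisfying the Bolker condition. We use the Bolker
condition to divide holomorphic functions by the derivatives of the phase.
Partial integration turns this division into a contraction, and the two constants
theorem finishes the argument. No stationary phase and no calculus of analytic
symbols are needed. The proof also covers non-classical amplitudes and phases with
non-negative imaginary part.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 35S30, 35A18, 35A20.\\
\emph{Key words and phrases:} analytic Fourier integral operator, analytic
wavefront set, Bolker condition, FBI transform, holomorphic division.
\end{abstract}

\section{Introduction}

Mazzucchelli, Salo and Tzou \cite{MST} proved that the analytic singularities of $Tf$
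determine those of $f$ when $T$ is an analytic double fibration transform
satisfying the Bolker condition of Guillemin \cite{Gu}. Combined with the microlocal
Holmgren theorem, this yields support theorems of the kind going back to
\cite{BQ}. Busch \cite[Thm.~3.1, Cor.~3.2]{Bu} extended the result to elliptic analytic
FIOs with general real phases and frequency dependent amplitudes, and applied it to
seismic inversion. His extension is the subject of this paper.

The proof in \cite{Bu} follows the plan of \cite{MST}. One composes $T$ with a
Gaussian FBI transform and evaluates the kernel by analytic stationary phase at a
complex critical point. One then shows that the result is an elliptic classical
analytic symbol times an exponential whose phase has the right positivity. Finally,
one appeals to Sj\"ostrand's theorem that every such kernel detects the analytic
wavefront set \cite[\S6]{Sj}. Recently Hitrik and Sj\"ostrand \cite{HS} simplified the
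proof for double fibration transforms by means of overdetermined FBI transforms. They
asked whether that point of view gives a more direct proof of Busch's theorem.

We give a direct proof which never evaluates the kernel and does not rely on
\cite{HS}. Its main features are the following.
\begin{itemize}
\item The kernel is an integral over the data variable $z$ and the frequency $\eta$,
with a phase $\Phi$. We insert an arbitrary holomorphic factor $q$ into it. By the
Bolker condition and ellipticity, $q$ is the amplitude times a function of $z$, plus
multiples of $\Phi_z$ and $\Phi_\eta$. The first part is controlled by $Tf$, and the
rest gains a factor $\lambda^{-1}$ under partial integration. Iterating, we obtain
exponential decay for \emph{every} $q$.
\item Because $q$ is arbitrary, we can perturb the phase. The two constants theorem
carries the decay from $\Phi$ to the standard Gaussian phase.
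\item Fewer hypotheses are needed. The amplitude need not be classical, the phase may
be complex, and the immersion condition ph2 of \cite{Bu} can be dropped.
\end{itemize}
The only facts we quote about the analytic wavefront set are H\"ormander's definition
and its characterization by the standard Gaussian.

Several ingredients are borrowed. The phase $\Phi$ and the matrix in condition (B2)
below appear in \cite{Bu}, following \cite{MST}. Partial integration with Ehrenpreis
cut-offs is classical, see \cite[\S\S8.4--8.6]{Ho}. Division by the derivatives of a
phase followed by partial integration is familiar from \cite[\S7.7]{Ho} and from the
approach to Bergman kernels in \cite{BBS}. The iteration on shrinking polydiscs is the
device of Ovsyannikov type that is used for analytic symbols in \cite[\S1]{Sj}.
Propagating exponential decay by the maximum principle is also a standard idea in
this subject. Our contribution is to combine these into a proof of the theorem.

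\subsection{Outline of Results}

Section~\ref{sec:fio} fixes the hypotheses, checks that they follow from those of
\cite{Bu}, and proves two estimates of non-stationary phase type.
Section~\ref{sec:main} proves the main result, which reads informally as follows.

\begin{theorem*}[Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Let $T$ be an FIO with elliptic pseudoanalytic amplitude and analytic phase $\varphi$.
Suppose that its canonical relation $\Lambda_\varphi$ avoids both zero sections and
satisfies the Bolker condition, and that each point of $\Lambda_\varphi$ comes from a
single frequency. Then
\[
  \wf(Tf)=\Lambda_\varphi\circ\wf(f)\qquad\text{for all } f\in\mathcal E'.
\]
\end{theorem*}

As in \cite{Bu}, the precise statement concerns one point of $\Lambda_\varphi$, and
ellipticity and the Bolker condition are only required there.

\section{Analytic FIO}\label{sec:fio}

Let $Z\subset\RR^N$ and $X\subset\RR^{N'}$ be open. For a real or complex vector $v$ we
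write $v^2=\sum v_j^2$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear.

\subsection{Amplitudes and Phases}

Our amplitudes are those of \cite{Bu}, modelled on \cite{Tr}.

\begin{definition}
A \emph{pseudoanalytic amplitude of order $m\in\RR$} is a smooth function $a(z,x,\eta)$ on
$\Omega\times(\RR^n\setminus0)$, where $\Omega$ is a complex neighborhood of
$Z\times X$, that is holomorphic in $(z,x)$ and satisfies the following. For $(z,x)$ in
any compact subset of $\Omega$ we have
$|\partial_\eta^\gamma a|\le C_\gamma(1+|\eta|)^{m-|\gamma|}$, and there are $C,R>0$ with
\begin{equation}\label{eq:amp}
  |\partial_\eta^\gamma a|\le C^{1+|\gamma|}\gamma!\,|\eta|^{m-|\gamma|}
  \qquad\text{when } |\eta|\ge R\max\{1,|\gamma|\}.
\end{equation}
\end{definition}

\begin{definition}\label{def:phase}
An \emph{analytic phase} is a real-analytic function
$\varphi\colon Z\times X\times(\RR^n\setminus0)\to\CC$, positively homogeneous of degree
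$1$ in $\eta$, with $\im\varphi\ge0$ and $(\varphi_z,\varphi_\eta)\neq0$ everywhere. We put
\[
  \Lambda_\varphi=\{(z,\varphi_z;x,-\varphi_x)\colon\varphi_\eta(z,x,\eta)=0\}.
\]
\end{definition}

Where $\varphi_\eta=0$, Euler's identity gives $\varphi=0$. Thus $\im\varphi$ has a
minimum at such a point, and $\mathrm d\varphi$ is real there.

The operator $T\colon\mathcal E'(X)\to\mathcal D'(Z)$ with kernel
$\int e^{i\varphi}a\dd\eta$ is given by
\begin{equation}\label{eq:T}
  \langle Tf,g\rangle=\Big\langle f,\iint e^{i\varphi(z,x,\eta)}a(z,x,\eta)g(z)\dd z\dd\eta\Big\rangle,
  \qquad g\in C_c^\infty(Z).
\end{equation}
The inner integral is oscillatory \cite[\S7.8]{Ho}. It is the limit in $C^\infty(X)$, as
$t\to\infty$, of the integrals with a factor $\kappa(\eta/t)$ inserted, for any
$\kappa\in C_c^\infty(\RR^n)$ equal to $1$ near $0$.

The requirement $(\varphi_z,\varphi_\eta)\ne0$ says that $\zeta\neq0$ for
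$(z,\zeta;x,\xi)\in\Lambda_\varphi$, which is condition ph3 of \cite{Bu}. That condition
is worded there for a neighborhood of one point, but it is used for all directions
$\eta$, and this is what allows $T$ to act on $\mathcal E'$. We have therefore made it
part of the definition.

\subsection{The Bolker Condition}

Let $\hat w=(\hat z,\hat x,\hat\eta)$ satisfy $\varphi_\eta(\hat w)=0$, and put
$\hat\zeta=\varphi_z(\hat w)\neq 0$ and $\hat\xi=-\varphi_x(\hat w)$. We use three conditions
at $\hat w$.
\begin{itemize}
\item[(B1)] The system $\varphi_z(\hat z,x,\eta)=\hat\zeta$, $\varphi_\eta(\hat z,x,\eta)=0$ has
no solution in $X\times(\RR^n\setminus0)$ other than $(\hat x,\hat\eta)$.
\item[(B2)] The Jacobian matrix $\partial(\varphi_z,\varphi_\eta)/\partial(x,\eta)$ has rank
$N'+n$ at $\hat w$.
\item[(E)] $\liminf_{\lambda\to\infty}\lambda^{-m}|a(\hat z,\hat x,\lambda\hat\eta)|>0$.
\end{itemize}

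\begin{lemma}\label{lem:hyp}
The hypotheses of \cite[Thm.~3.1]{Bu} imply \textup{(B1)}, \textup{(B2)} and \textup{(E)}.
\end{lemma}

\begin{proof}
We recall each hypothesis as we use it. Let $\pi_L(z,\zeta;x,\xi)=(z,\zeta)$ on
$\Lambda_\varphi$. The Bolker condition requires that
$(\hat z,\hat\zeta;\hat x,\hat\xi)$ be the only point of $\pi_L^{-1}(\hat z,\hat\zeta)$, and that
$\mathrm d\pi_L$ be injective there. The unique frequency condition requires that this
point arise only from $\hat w$. This gives (B1).

In \cite{Bu} the phase is real and non-degenerate, so the differentials
$\mathrm d\varphi_{\eta_j}$ are independent at $\hat w$. Let $(\dot x,\dot\eta)$ be a real
vector in the kernel of the matrix in (B2). Then $(0,\dot x,\dot\eta)$ is tangent to
$\{\varphi_\eta=0\}$, and its image in $T\Lambda_\varphi$ is annihilated by $\mathrm d\pi_L$.
The image therefore vanishes, so $\dot x=0$ and $\varphi_{x\eta}\dot\eta=0$. The kernel
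equations now read $\varphi_{z\eta}\dot\eta=0$ and $\varphi_{\eta\eta}\dot\eta=0$. Hence
$\sum\dot\eta_j\,\mathrm d\varphi_{\eta_j}=0$ and $\dot\eta=0$. This gives (B2).

Finally, in \cite{Bu} the amplitude is a finite realization of a formal series
$\sum a_j$ that is classical and elliptic at $\hat w$. On the ray
$(\hat z,\hat x,\lambda\hat\eta)$, for $\lambda$ large, this gives $a_0=c_0\lambda^m$ with
$c_0\ne0$. For every large $R$ it also gives
\[
  a=\sum_{j\le|\eta|/R}a_j+O(e^{-c|\eta|}),\qquad
  |a_j|\le C^{1+j}j!\,|\eta|^{m-j}\quad(j\le|\eta|/R),
\]
with $C$ independent of $R$. If $R\ge2C$, each of these bounds is at most half the
preceding one. Thus $a=c_0\lambda^m+O(\lambda^{m-1})$, which gives (E).
\end{proof}

\subsection{Partial Integration}

From now on $\lambda$ is a large parameter and
\[
  k=\lfloor\eps\lambda\rfloor,
\]
where $\eps\in(0,1)$ is small. Inequalities are asserted for all sufficiently small
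$\eps$ and all $\lambda\ge\lambda_0(\eps)$. Constants $C$ never depend on $\lambda$, and they do
not depend on $\eps$ until we fix it. A quantity is \emph{negligible} if, for every
sufficiently small $\eps$, it is $O(e^{-c\lambda})$ for some $c>0$, uniformly in any other
parameters. For example, $\lambda^C(Ck/\lambda)^k$ and $\lambda^C2^{-k}$ are negligible.

Consider a family of functions, depending on $\lambda$, $\eps$ and perhaps other
parameters. It is \emph{uniformly analytic} on a compact set $Q$ if its members extend
holomorphically, with a common bound, to a fixed complex neighborhood of $Q$. A family
$b$ is \emph{tame} if
\begin{equation}\label{eq:tame}
  |\partial^\alpha b|\le C(Ck)^{|\alpha|}\qquad\text{for }|\alpha|\le2k.
\end{equation}
Products of tame families are tame by the Leibniz rule. Uniformly analytic families
are tame on $Q$ by Cauchy's inequalities, since $\alpha!\le(2k)^{|\alpha|}$. By
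\eqref{eq:amp}, for all $\tau\ge\lambda$,
\begin{equation}\label{eq:scaled}
  \big|\partial_\eta^\gamma\big(\tau^{-m}a(z,x,\tau\eta)\big)\big|\le C^{1+|\gamma|}\gamma!
  \qquad\text{for }|\gamma|\le2k,
\end{equation}
on any given compact subset of $\Omega\times(\RR^n\setminus0)$. In particular,
$\tau^{-m}a(z,x,\tau\eta)$ is tame on compact subsets of $Z\times X\times(\RR^n\setminus0)$.

By a \emph{cut-off} we mean an Ehrenpreis cut-off $\chi=\chi_k$. It is supported in a fixed
compact set, equals $1$ on a fixed open set, and satisfies $0\le\chi\le1$ and
$|\partial^\alpha\chi|\le(Ck)^{|\alpha|}$ for $|\alpha|\le2k+1$. Given a compact subset of an open
set $U$, there is a cut-off supported in $U$ and equal to $1$ near that subset
\cite[Thm.~1.4.2]{Ho}. Both $\chi$ and $k^{-1}\nabla\chi$ are tame. A cut-off \emph{at} a
point equals $1$ on a fixed neighborhood of the point.

\begin{lemma}\label{lem:ns}
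Let $\psi(y,x)$ be uniformly analytic on a compact set $Q\subset\RR^d\times\RR^{d'}$, where
$d'=0$ is allowed. Let $b$ be tame and supported in $Q$. Suppose that $\im\psi\ge0$ and
$|\psi_y|\ge c_0$ on $\supp b$, for a fixed $c_0>0$. Then, for every fixed $M$,
\[
  \Big|\partial_x^\beta\int e^{i\tau\psi}b\dd y\Big|\le C\tau^M(Ck/\tau)^k
  \qquad\text{for }|\beta|\le M,\ \tau\ge\lambda.
\]
\end{lemma}

\begin{proof}
Write $\partial_x^\beta(e^{i\tau\psi}b)=\tau^{|\beta|}e^{i\tau\psi}b_\beta$. Then $b_\beta$ is a
sum over $\gamma\le\beta$ of $\tau^{-|\gamma|}\partial_x^\gamma b$ times uniformly analytic
functions. Since $M\le k\le\tau$, it satisfies \eqref{eq:tame} for $|\alpha|\le k$.

Fix $x$, and put $\nu=\overline{\psi_y}/|\psi_y|^2$ and $Pg=\operatorname{div}_y(g\nu)$.
Since $\nu\cdot\psi_y=1$, partial integration gives
\[
  \int e^{i\tau\psi}b_\beta\dd y=(i/\tau)^k\int e^{i\tau\psi}P^kb_\beta\dd y.
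\]
It remains to show that $|P^kb_\beta(y_0)|\le C(Ck)^k$ when $(y_0,x)\in\supp b$. Replacing
$\overline{\psi_y(y)}$ by $\overline{\psi_y(\bar y)}$ extends $\nu$ holomorphically, with a
fixed bound, to a polydisc about $y_0$ of fixed radius $\sigma$. The number
$P^kb_\beta(y_0)$ does not change if we replace $b_\beta$ by its Taylor polynomial of degree
$k$ at $y_0$. On the polydisc this polynomial is bounded by
$C\sum_\alpha(Ck\sigma)^{|\alpha|}/\alpha!=Ce^{Cd\sigma k}$. Now apply $P$ a total of $k$ times,
reducing the radius by $\sigma/k$ each time. By Cauchy's inequalities, each step
multiplies the bound by at most $Ck$.
\end{proof}

\subsection{The Analytic Wavefront Set}

Let $u\in\mathcal E'(\RR^d)$ and $\omega\in\RR^d\setminus0$. Each of the following statements
is equivalent to $(0,\omega)\notin\wf(u)$. The first is \cite[Def.~8.4.3]{Ho}. The second is
the Bros--Iagolnitzer characterization \cite[Thm.~9.6.3]{Ho}, see also \cite{Bo}.
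\begin{itemize}
\item[(W1)] There are a neighborhood $U$ of $0$, a conic neighborhood $\Gamma$ of $\omega$, and a
bounded sequence $u_j\in\mathcal E'$ with $u_j=u$ in $U$ and
$|\hat u_j(\xi)|\le C(Cj/|\xi|)^j$ for $\xi\in\Gamma$, $j\ge1$.
\item[(W2)] For some $c>0$ we have
$\langle u,e^{-i\lambda y\cdot(\omega+\theta)-\lambda y^2/2}\rangle=O(e^{-c\lambda})$, uniformly for
$\theta$ near $0$ in $\CC^d$.
\end{itemize}

\begin{lemma}\label{lem:wf}
Let $u$ be a distribution near $0\in\RR^d$, and let $\omega\ne0$.
\begin{enumerate}
\item[\textup{(a)}] If $(0,\omega)\notin\wf(u)$, there are a neighborhood $U$ of $0$ and
$\delta>0$ with the following property. Let $Q\subset U$ be compact, let $\psi$ be uniformly
analytic on $Q$, and let $b$ be tame and supported in $Q$. If $\im\psi\ge0$ and
$|\psi'+\omega|\le\delta$ on $Q$, then $\langle u,e^{i\lambda\psi}b\rangle$ is negligible.
\item[\textup{(b)}] Let $\chi$ be a cut-off at $0$. Suppose that for one value of $\eps$, some
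$c>0$ and all small $\theta\in\CC^d$,
\[
  |\langle u,\chi e^{-i\lambda y\cdot(\omega+\theta)-\lambda y^2/2}\rangle|\le Ce^{-c\lambda+C\lambda|\theta|}.
\]
Then $(0,\omega)\notin\wf(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $U,\Gamma,u_j$ from (W1), and choose $\delta$ so that
$\{|\theta-\omega|\le2\delta\}\subset\Gamma\setminus0$. By Parseval's formula,
\[
  \langle u,e^{i\lambda\psi}b\rangle=\Big(\frac{\lambda}{2\pi}\Big)^d\int_{\RR^d}\hat u_k(\lambda\theta)J(\theta)\dd\theta,
  \qquad J(\theta)=\int e^{i\lambda(\psi+y\cdot\theta)}b\dd y.
\]
For $|\theta-\omega|\le2\delta$ the integrand is $O((Ck/\lambda)^k)$ by (W1). For the other $\theta$
we have $|\psi'+\theta|\ge|\theta-\omega|/2\ge(1+|\theta|)/C$ on $Q$. Lemma~\ref{lem:ns}, with
$\tau=\lambda(1+|\theta|)$ and phase $(\psi+y\cdot\theta)/(1+|\theta|)$, then gives
$|J(\theta)|\le C(Ck/\tau)^k$. Also $|\hat u_k(\lambda\theta)|\le C\tau^C$, because $(u_j)$ is bounded
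in $\mathcal E'$. The whole expression is therefore $O(\lambda^C(Ck/\lambda)^k)$.

(b) Replace $\chi$ by a fixed test function $\chi_*$ equal to $1$ near $0$. Since $y^2$ is
bounded below on $\supp(\chi-\chi_*)$, the pairing changes by
$O(\lambda^Ce^{-c'\lambda+C\lambda|\theta|})$ for some $c'>0$. So $\chi_*u$ satisfies (W2).
\end{proof}

\section{Recovery of the Analytic Wavefront Set}\label{sec:main}

Throughout this section $\varphi$ is an analytic phase, $a$ is a pseudoanalytic amplitude
of order $m$, and $T$ is given by \eqref{eq:T}. By Lemma~\ref{lem:hyp}, the next two
results contain \cite[Thm.~3.1]{Bu} and \cite[Cor.~3.2]{Bu}.

\begin{theorem}\label{thm:main}
Suppose that \textup{(B1)}, \textup{(B2)} and \textup{(E)} hold at $\hat w$. Then, for every
$f\in\mathcal E'(X)$,
\[
  (\hat z,\hat\zeta)\notin\wf(Tf)\quad\Longrightarrow\quad(\hat x,\hat\xi)\notin\wf(f).
\]
\end{theorem}

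\begin{corollary}\label{cor:main}
If in addition $\hat\xi\ne0$, the converse implication holds. If all these assumptions
hold at every point of $\{\varphi_\eta=0\}$, then $\wf(Tf)=\Lambda_\varphi\circ\wf(f)$.
\end{corollary}

\subsection{A Functional on Holomorphic Functions and Proof of Theorem~\ref{thm:main}}

We may assume that $\hat z=0$ and $\hat x=0$. We may also assume that $\hat\xi\ne0$, since
otherwise there is nothing to prove. Let $M$ be the order of $f$. Write $w=(z,x,\eta)$ and
$y=(z,\eta)$, and put
\[
  \Phi(w)=\varphi(z,x,\eta)-z\cdot\hat\zeta+\tfrac i2z^2 .
\]
Then $\Phi(\hat w)=0$ and $\mathrm d\Phi(\hat w)=-\hat\xi\cdot\mathrm dx$. For real $w$ we have
$\im\Phi\ge0$ and
\begin{equation}\label{eq:crit}
  \Phi_y(w)=0\iff w=\hat w.
\end{equation}
Indeed, if $\Phi_\eta=\varphi_\eta=0$, then $\varphi_z$ is real. The equation
$\Phi_z=\varphi_z-\hat\zeta+iz=0$ then forces $z=0$ and $\varphi_z=\hat\zeta$, and (B1) applies.

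\emph{Coordinates.} Let $d=N+N'+n$. By (B2), the functions $z_1,\dots,z_N$ together with
$N'+n$ suitable components of $\Phi_y$ form holomorphic coordinates $s=(s_1,\dots,s_d)$
centered at $\hat w$. Thus
\[
  s_j=z_j\quad(j\le N),\qquad s_j=V_j\Phi\quad(j>N),
\]
where each $V_j$ is one of the original coordinate vector fields $\partial_{z_l}$,
$\partial_{\eta_l}$. Let $D_\rho=\{\max_j|s_j|<\rho\}$. For $q$ holomorphic on $D_\rho$, let
$\|q\|_\rho=\sup_{D_\rho}|q|$.

\emph{The amplitude.} Let $a_\lambda(z,x,\eta)$ be the Taylor polynomial in $\eta$, of degree $k-1$
at $\hat\eta$, of $\lambda^{-m}a(z,x,\lambda\eta)$. By \eqref{eq:scaled} and Taylor's formula, there
is a fixed complex neighborhood of $\hat w$ on which $a_\lambda$ is holomorphic and uniformly
bounded, and on which
\begin{equation}\label{eq:taylor}
  |\lambda^{-m}a(z,x,\lambda\eta)-a_\lambda(z,x,\eta)|\le C2^{-k}\qquad\text{for real }\eta.
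\end{equation}
The family $a_\lambda$ is thus equicontinuous near $\hat w$, and $|a_\lambda(\hat w)|$ is bounded
below by (E). So we can fix $r>0$, independent of $\eps$ and $\lambda$, such that $D_{3r}$ is a
full coordinate polydisc inside this neighborhood and
\begin{equation}\label{eq:ell}
  C^{-1}\le|a_\lambda|\le C\qquad\text{on }D_{2r}.
\end{equation}

\emph{The functional.} Let $\chi=\chi_1(z)\chi_2(x)\chi_3(\eta)$ be a product of cut-offs at
$0$, $0$ and $\hat\eta$, supported in a fixed compact set of real points of $D_r$. For
holomorphic functions $q(w)$ and $p(z)$ on $D_r$, define
\[
  \cL(q)=\Big\langle f,\iint e^{i\lambda\Phi}\chi q\dd z\dd\eta\Big\rangle,
  \qquad
  \cA(p)=\big\langle Tf,\,e^{-i\lambda z\cdot\hat\zeta-\lambda z^2/2}\chi_1p\big\rangle.
\]
The letter $p$ always denotes a function of $z$ alone. The following three statements
hold for every such $\chi$. They are proved in the next three subsections.

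\begin{proposition}\label{prop:loc}
The difference $\cA(p)-\lambda^{n+m}\cL(a_\lambda p)$ is negligible, uniformly for $\|p\|_r\le1$.
\end{proposition}

\begin{proposition}\label{prop:div}
If $\cL(a_\lambda p)$ is negligible uniformly for $\|p\|_r\le1$, then $\cL(q)$ is negligible
uniformly for $\|q\|_{2r}\le1$.
\end{proposition}

\begin{proposition}\label{prop:def}
If $\cL(q)$ is negligible uniformly for $\|q\|_{2r}\le1$, then $(0,\hat\xi)\notin\wf(f)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\chi_1$ with small support. Apply Lemma~\ref{lem:wf}(a) to $u=Tf$, with
$\psi=-z\cdot\hat\zeta+\frac i2z^2$ and $b=\chi_1p$. It shows that $\cA(p)$ is negligible,
uniformly for $\|p\|_r\le1$. Now apply Propositions~\ref{prop:loc}, \ref{prop:div} and
\ref{prop:def} in turn.
\end{proof}

\subsection{Localization}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
Substituting $\eta\mapsto\lambda\eta$ in \eqref{eq:T} gives
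\[
  \lambda^{-n}\cA(p)=\Big\langle f,\iint e^{i\lambda\Phi}a(z,x,\lambda\eta)\chi_1p\dd z\dd\eta\Big\rangle.
\]
Insert $1=\chi_2\chi_3+(1-\chi_2\chi_3)$. By \eqref{eq:taylor} and Cauchy's inequalities in
$x$, the first term contributes $\lambda^m\cL(a_\lambda p)+O(\lambda^C2^{-k})$.

For the second term, let $\chi_0(x)$ be a cut-off equal to $1$ near $\supp f$, and put
$g=\chi_0\chi_1(1-\chi_2\chi_3)p$. Then $g$ is tame and vanishes on a fixed neighborhood of
$\hat w$. It is supported in $Q\times\RR^n$ for a fixed compact set $Q\subset Z\times X$. It
suffices to show that
\begin{equation}\label{eq:rest}
  \iint e^{i\lambda\Phi}a(z,x,\lambda\eta)\,g\dd z\dd\eta
\end{equation}
is negligible in the $C^M$ norm with respect to $x$.

By homogeneity there is $\sigma>0$ with $|\varphi_z|\le|\hat\zeta|/2$ for $(z,x)\in Q$ and
$0<|\eta|\le\sigma$. Let $\kappa(\eta)$ be a cut-off supported in $|\eta|\le\sigma$ and equal to $1$
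for $|\eta|\le\sigma/2$. Put $\tilde\kappa(\eta)=\kappa(\eta)-\kappa(2\eta)$, which is supported in
$\sigma/4\le|\eta|\le\sigma$. By the definition of the oscillatory integral, we may split
\eqref{eq:rest} according to
\[
  1=\kappa(\eta)+\sum_{j\ge1}\tilde\kappa(2^{-j}\eta).
\]

In the term with $\kappa$ we have $|\Phi_z|\ge|\hat\zeta|/2$. The functions $\Phi$ and
$\lambda^{-|m|}a(z,x,\lambda\eta)$ are uniformly analytic in $(z,x)\in Q$, with $\eta$ as a
parameter. Lemma~\ref{lem:ns}, applied to the integral in $z$, bounds this term by
$C\lambda^C(Ck/\lambda)^k$.

In the $j$-th term, substitute $\eta\mapsto2^j\eta$ and put $\tau=2^j\lambda$. It becomes
\[
  2^{jn}\tau^m\iint e^{i\tau\Phi_j}b_j\dd z\dd\eta,
\]
where
\[
  \Phi_j=\varphi+2^{-j}\big(-z\cdot\hat\zeta+\tfrac i2z^2\big),\qquad
  b_j=\tau^{-m}a(z,x,\tau\eta)\,\tilde\kappa(\eta)\,g(z,x,2^j\eta).
\]
The $\Phi_j$ are uniformly analytic on $Q\times\{\sigma/4\le|\eta|\le\sigma\}$. The $b_j$ are tame
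uniformly in $j$, by \eqref{eq:scaled} and because $\chi_3(2^j\eta)$ vanishes on
$\supp\tilde\kappa$ for large $j$. Moreover, $|\partial_y\Phi_j|\ge c_0>0$ on $\supp b_j$, with
$c_0$ independent of $j$ and $k$. For large $j$ this holds because $\varphi_y\ne0$. For each
of the finitely many other $j$ it follows from \eqref{eq:crit} and compactness, since
$\Phi_j(z,x,\eta)=2^{-j}\Phi(z,x,2^j\eta)$.

Lemma~\ref{lem:ns} now bounds the $j$-th term by $C\tau^C(Ck/\tau)^k$. For large $k$, the sum
of these bounds over $j$ is $O(\lambda^C(Ck/\lambda)^k)$, which is negligible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that $(0,\hat\xi)\notin\wf(f)$, and choose $\chi$ with small support. Since
$\Phi_x(\hat w)=-\hat\xi$, Lemma~\ref{lem:wf}(a) applies in the variable $x$, with $y$ as a
parameter. It shows that $\langle f,e^{i\lambda\Phi}\chi a_\lambda p\rangle$ is negligible,
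uniformly in $y$ and for $\|p\|_r\le1$. Integrating in $y$ and using
Proposition~\ref{prop:loc}, we find that $\cA(p)$ is negligible. Take
$p=e^{-i\lambda z\cdot\theta}$, for which $\|p\|_r\le e^{C\lambda|\theta|}$. Then
Lemma~\ref{lem:wf}(b) gives $(0,\hat\zeta)\notin\wf(Tf)$.

For the last assertion it remains to treat a covector $(0,\hat\zeta)$, $\hat\zeta\neq0$, outside
$\pi_L(\Lambda_\varphi)$. In this case $\Phi_y$ has no real zero. The estimate of
\eqref{eq:rest} therefore holds with $g=\chi_0\chi_1p$, for any cut-off $\chi_1$ at $0$ and any
uniformly analytic family $p$. So $\cA(p)$ is negligible, and we conclude as before.
\end{proof}

\subsection{Division}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
Let $j>N$. Since $s_je^{i\lambda\Phi}=(i\lambda)^{-1}V_je^{i\lambda\Phi}$, partial integration gives
\[
  \cL(s_jg)=\frac i\lambda\cL(V_jg)
  +\frac i\lambda\Big\langle f,\iint e^{i\lambda\Phi}g\,V_j\chi\dd z\dd\eta\Big\rangle
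\]
for $g$ holomorphic on $D_r$. As $V_j\chi$ vanishes on a fixed neighborhood of $\hat w$, the
last term is negligible for $\|g\|_r\le1$, by \eqref{eq:crit} and Lemma~\ref{lem:ns}. Fix a
small $\eps$. Using also the hypothesis, we find $c>0$ with
\begin{equation}\label{eq:two}
  |\cL(a_\lambda p)|\le Ce^{-c\lambda}\|p\|_r,\qquad
  |\cL(s_jg)|\le\lambda^{-1}|\cL(V_jg)|+Ce^{-c\lambda}\|g\|_r.
\end{equation}

For $r\le\rho\le2r$, put
\[
  \cN(\rho)=\sup\{|\cL(q)|\colon\|q\|_\rho\le1\}.
\]
This is a non-increasing function of $\rho$. Since $\im\Phi\ge0$ and $k\le\lambda$, we have
$\cN(r)\le C\lambda^M$.

Let $\|q\|_\rho\le1$. In the coordinates $s$, put $h=q/a_\lambda$ and
$h_j=h(s_1,\dots,s_j,0,\dots,0)$. Telescoping from $h_N$ to $h_d=h$, we get
\begin{equation}\label{eq:division}
  q=a_\lambda p+\sum_{j>N}s_jg_j,\qquad p=h_N,\qquad g_j=a_\lambda\frac{h_j-h_{j-1}}{s_j}.
\end{equation}
Here $p$ depends only on $z$, and each $g_j$ is holomorphic on $D_\rho$. By \eqref{eq:ell} and
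the maximum principle in $s_j$, we have $\|p\|_\rho\le C$ and $\|g_j\|_\rho\le C$. In the
coordinates $s$, the $V_j$ have bounded coefficients on $D_{2r}$. Cauchy's inequalities
therefore give $\|V_jg_j\|_{\rho-\delta}\le C/\delta$. Applying \eqref{eq:two} to
\eqref{eq:division}, we obtain
\[
  \cN(\rho)\le Ce^{-c\lambda}+\frac{C_1}{\lambda\delta}\,\cN(\rho-\delta)
  \qquad\text{for } r\le\rho-\delta<\rho\le2r,
\]
with $C$ and $C_1$ independent of $\lambda$, $\rho$ and $\delta$.

Choose $\delta=2C_1/\lambda$, so that the factor in front of $\cN(\rho-\delta)$ is $1/2$. Starting
from $\rho=2r$, apply the inequality $\lfloor r/\delta\rfloor$ times. This gives
\[
  \cN(2r)\le2Ce^{-c\lambda}+2^{-\lfloor r\lambda/(2C_1)\rfloor}\cN(r),
\]
which decays exponentially.
\end{proof}

\subsection{Deformation of the Phase}

\begin{proof}[Proof of Proposition~\ref{prop:def}]
Fix a small $\eps$, so that $|\cL(q)|\le Ce^{-c\lambda}\|q\|_{2r}$. Put $v=w-\hat w$ and
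\[
  \Psi=-x\cdot\hat\xi+\tfrac i2v^2,\qquad \Phi_t=\Phi+t(\Psi-\Phi)\quad(t\in\CC).
\]
For small $\theta\in\CC^{N'}$, consider the entire function of $t$
\[
  F(t)=\cL\big(e^{i\lambda t(\Psi-\Phi)-i\lambda x\cdot\theta}\big)
  =\Big\langle f,\iint e^{i\lambda\Phi_t-i\lambda x\cdot\theta}\chi\dd z\dd\eta\Big\rangle.
\]
The function $\Psi-\Phi$ is bounded on $D_{2r}$. Hence there is a fixed $t_0>0$ with
\begin{equation}\label{eq:small}
  |F(t)|\le Ce^{-c\lambda/2+C\lambda|\theta|}\qquad\text{for }|t|\le t_0.
\end{equation}

Next, $\Psi-\Phi$ vanishes to second order at $\hat w$, so $|\Psi-\Phi|\le C_2|v|^2$ on
$\supp\chi$ for some $C_2\ge1$. For $0<t_1\le1$ and $w\in\supp\chi$ we have
$\im\Phi_{t_1}\ge t_1\im\Psi=t_1|v|^2/2$, because $\im\Phi\ge0$. Therefore
\[
  \im\Phi_t\ge\big(t_1/2-C_2|t-t_1|\big)|v|^2 .
\]
It follows that $\im\Phi_t\ge0$ on $\supp\chi$ for all $t$ in the closure of
\[
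  S=\bigcup_{0<t_1\le1}\big\{t\in\CC\colon|t-t_1|<t_1/(2C_2)\big\}.
\]
Consequently
\begin{equation}\label{eq:poly}
  |F(t)|\le C\lambda^Me^{C\lambda|\theta|}\qquad\text{for }t\in\overline S.
\end{equation}

The set $S$ is a bounded convex domain with $1\in S$ and $0\in\partial S$. Let $\mu>0$ be the
harmonic measure of $\partial S\cap\{|t|<t_0\}$ with respect to $S$ at the point $1$. It depends
on neither $\lambda$ nor $\theta$. The two constants theorem \cite[\S4.3]{Ra} bounds $|F(1)|$ by
the product of the right-hand sides of \eqref{eq:small} and \eqref{eq:poly}, raised to the
powers $\mu$ and $1-\mu$ respectively. Thus
\[
  |F(1)|\le C\lambda^Me^{-\mu c\lambda/2+C\lambda|\theta|}.
\]

At $t=1$ the phase is $\Psi$, and the variables separate:
\[
  F(1)=\big\langle f,\chi_2e^{-i\lambda x\cdot(\hat\xi+\theta)-\lambda x^2/2}\big\rangle
  \iint e^{-\lambda(z^2+(\eta-\hat\eta)^2)/2}\chi_1\chi_3\dd z\dd\eta .
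\]
The last integral is at least $C^{-1}\lambda^{-(N+n)/2}$, since $\chi_1\chi_3$ is non-negative and
equals $1$ on a fixed neighborhood of $(0,\hat\eta)$. Lemma~\ref{lem:wf}(b) now gives
$(0,\hat\xi)\notin\wf(f)$.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{MST}

\bibitem[BBS]{BBS} R.~Berman, B.~Berndtsson and J.~Sj\"ostrand,
\emph{A direct approach to Bergman kernel asymptotics for positive line bundles},
Ark. Mat. 46 (2008), 197--217.

\bibitem[BQ]{BQ} J.~Boman and E.~T.~Quinto,
\emph{Support theorems for real-analytic Radon transforms},
Duke Math. J. 55 (1987), 943--948.

\bibitem[Bo]{Bo} J.-M.~Bony,
\emph{\'Equivalence des diverses notions de spectre singulier analytique},
S\'eminaire Goulaouic--Schwartz 1976--1977, exp.~3.

\bibitem[Bu]{Bu} L.~Busch,
\emph{Analytic Fourier integral operators and a problem from seismic inversion},
arXiv:2505.08472 (2025).

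\bibitem[Gu]{Gu} V.~Guillemin,
\emph{On some results of Gelfand in integral geometry},
Proc. Sympos. Pure Math. 43, Amer. Math. Soc., 1985, 149--155.

\bibitem[HS]{HS} M.~Hitrik and J.~Sj\"ostrand,
\emph{The Bolker condition and overdetermined FBI transforms},
arXiv:2611.25224 (2026).

\bibitem[H\"o]{Ho} L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I},
2nd ed., Springer, 1990.

\bibitem[MST]{MST} M.~Mazzucchelli, M.~Salo and L.~Tzou,
\emph{A general support theorem for analytic double fibration transforms},
arXiv:2306.05906 (2023).

\bibitem[Ra]{Ra} T.~Ransford,
\emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem[Sj]{Sj} J.~Sj\"ostrand,
\emph{Singularit\'es analytiques microlocales},
Ast\'erisque 95 (1982), 1--166.

\bibitem[Tr]{Tr} F.~Treves,
\emph{Analytic Partial Differential Equations},
Springer, 2022.

\end{thebibliography}
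\end{document}
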